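# Non-BPS Excitations of Long D-strings at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coupling dependence of the non-BPS levels of a singly wound Type IIB string of length $L$, through order $L^{-9}$. We show that supersymmetry forces the first non-universal term in the worldsheet action to be exactly proportional to Newton's constant at fixed tension. This gives masses and widths for the D-string and the elementary string at every value of the coupling, and shows that they agree without assuming duality.

## 1. Introduction

Most tests of the $SL(2,Z)$ duality of Type IIB theory [1,2] use BPS states. Das and Mathur [3] observed that non-BPS states can also be compared, provided the string is wound on a circle of large circumference $L$. They matched the levels and the entropy of the D-string to those of the elementary string at order $1/L$, and estimated the next correction. It has since been understood that the first few orders in $1/L$ are fixed by nonlinearly realised Lorentz invariance [4,5]. Free coefficients first appear at order $L^{-7}$, in terms quartic in the extrinsic curvature. For a general string these can be bounded [6], but not determined.

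Recently the quartic term of the superstring has been computed in several limits. It is contained in the one loop amplitude on a wrapped supermembrane [7]. In the work closest to ours, Tseytlin [8] obtained it in covariant form, and recovered it from the region of the Type IIA torus amplitude where the vertex operators collide. He also noted that the disc amplitude of the D-string gives the same coefficient after S-duality.

These results concern the two ends of the range of couplings. Their agreement suggests a non-renormalisation theorem, but we know of no derivation of one. The analogous curvature squared coupling on the D3-brane does receive D-instanton corrections [9,10].

In this paper we derive such a theorem. Let $T$ be the tension and $\kappa$ the ten dimensional gravitational coupling. For a state whose left and right moving quanta have mode numbers $n$ and $\tilde n$, write $I_j=\sum n^j$ and $\tilde I_j=\sum\tilde n^j$. The mass of the free string is given by

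$$m_0^2=T^2L^2+4\pi T(I_1+\tilde I_1)+\frac{4\pi^2}{L^2}(I_1-\tilde I_1)^2 .\tag{1.1}$$

We show that *at any coupling, the correction to (1.1) through order $L^{-9}$ equals the genus one mass shift, written in terms of $T$ and $\kappa$.* In particular the masses and widths are

$$m=m_0-\frac{32\pi^3}{3}\frac{\kappa^2T}{L^7}\,I_3\tilde I_3+O(L^{-9}),\qquad
\Gamma=\frac{256\pi^5}{3}\frac{\kappa^2}{L^9}\,I_4\tilde I_4+o(L^{-9}),\tag{1.2}$$

and the complex mass of the lowest non-BPS multiplet is given by

$$m^2=T^2L^2+8\pi T-\frac{64\pi^3}{3}\frac{\kappa^2T^2}{L^6}\Big[1-\frac{12\pi-4\pi^2i}{TL^2}+o(L^{-2})\Big].\tag{1.3}$$

We obtain these results without using duality, for the elementary string at any dilaton and axion $C_0$, and for the D-string at any dilaton with $C_0=0$. If duality is assumed they extend to all coprime $(p,q)$ strings in all vacua. At order $L^{-11}$ the levels are no longer functions of $T$, $\kappa$ and $L$ alone.

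The idea that supersymmetry gives differential equations for higher derivative couplings comes from [11], and was applied to branes in [10]. Here we obtain the equation by sending a right moving quantum through a supersymmetric plane wave in which the dilaton varies. The equation turns out to be of first order.

## 2. The long string action and plane waves

In string units $2\kappa^2=(2\pi)^7\alpha'^4g^2$, and the two tensions are $T_F=1/2\pi\alpha'$ and $T_D=T_F/g$.

For the D-string at $C_0=0$ we reverse the sign of the dilaton and rotate the two rank two potentials into each other, at fixed Einstein metric. This preserves the two derivative field equations, and turns the leading D-string action into the Green-Schwarz action [12]. It is only a change of variables, and implies nothing about the corrections. The string metric, $\phi$ and $H$ will refer to these variables. Both strings then have constant tension in the string metric, and

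$$\kappa^2T^4=4\pi^3e^{2\phi},\tag{2.1}$$

with $e^\phi=g$ for the elementary string and $e^\phi=1/g$ for the D-string.

We make the usual assumptions of effective string theory. At any finite coupling the only massless worldsheet fields are the Goldstone fields. Their action has a local derivative expansion which respects the ten dimensional symmetries. The corrections are built from covariant quantities, with coefficients smooth in $\phi$ and $C_0$.

We use static gauge, with null coordinates $u,v$ along the string, and a prime denotes $\partial_u$. The fields are eight bosons $x^i$ and two $SO(8)$ spinors $\theta,\tilde\theta$. Left movers depend on $u$, and $\theta$ is the left moving spinor. We assign a boost weight $w$ and a dimension $d$ as follows:

$$\begin{array}{c|ccccc}
 &\partial_u&\partial_v&x&\theta&\tilde\theta\\ \hline
w&1&-1&0&1/2&-1/2\\
d&1&1&-1&-1/2&-1/2
\end{array}\tag{2.2}$$

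Bulk bosons have $d=0$ and bulk fermions have $d=1/2$. The Green-Schwarz Lagrangian has $d=0$. A worldsheet loop raises $d$ by 2. Exchange of a bulk field costs a factor $\kappa^2T$ and raises $d$ by 6, as do the first corrections to supergravity. For $d\le4$ the bulk is therefore a fixed solution of the two derivative equations.

The first quantised critical string is itself a consistent theory with these fields and symmetries. Let $S_{\rm free}$ be its long string action, including any counterterms that the regulator requires. With the same regulator we write the true action as

$$S=S_{\rm free}+\sum_{d>0}\Delta S_d .\tag{2.3}$$

Terms that vanish by the leading equations of motion are removed by field redefinitions.

We will place the string in a plane wave [13], with constant $C_0$ and no RR field strengths:

$$ds^2=-2\,du\,dv+A_{ij}(u)x^ix^jdu^2+dx^idx^i,\qquad H=h_{ij}(u)\,du\wedge dx^i\wedge dx^j,\qquad \phi=\phi(u).\tag{2.4}$$

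The only field equation is ${\rm tr}A=2\phi''+{\rm tr}\,h^2$. We take $A$, $h$ and $\phi'$ to have compact support. Let $\gamma^i$ be real symmetric $SO(8)$ Dirac matrices, and set $\hat h=\frac14h_{ij}\gamma^{ij}$, so that $[\hat h,y\cdot\gamma]=(hy)\cdot\gamma$. Define $D=\partial_u+h$ on vectors and $D=\partial_u+\hat h$ on spinors.

The ten dimensional supersymmetry that acts on $\theta$ is unbroken if

$$\big(\nabla_\mu+\tfrac18H_{\mu\nu\rho}\Gamma^{\nu\rho}\big){\cal E}=0,\qquad
\big(\Gamma^\mu\partial_\mu\phi+\tfrac1{12}H_{\mu\nu\rho}\Gamma^{\mu\nu\rho}\big){\cal E}=0 .\tag{2.5}$$

For the other supersymmetry the sign of $H$ is reversed. Each always has eight solutions with $\Gamma^u{\cal E}=0$. Using $\nabla_u=\partial_u+\frac12\Gamma^u(Ax)\cdot\Gamma$, one finds that (2.5) has a further solution

$${\cal E}=\epsilon-\tfrac12\Gamma^u\,(hx)\cdot\Gamma\,\epsilon,\qquad \Gamma_u\epsilon=0,\tag{2.6}$$

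provided that

$$D\epsilon=0,\qquad \hat h\epsilon=-\tfrac12\phi'\epsilon,\qquad \big[(A-h'-h^2)y\big]\cdot\gamma\,\epsilon=0\quad\hbox{for all }y .\tag{2.7}$$

To solve (2.7), split the transverse space into four planes with complex null bases $e_k,\bar e_k$. Let $\epsilon_0$ be the spinor annihilated by all $e_k\cdot\gamma$. For any four functions $\mu_k(u)$ take

$$he_k=\mu_ke_k,\quad h\bar e_k=-\mu_k\bar e_k,\quad A\big|_{{\rm plane}\ k}=\mu_k^2-\mu_k',\quad \phi'=-\sum_k\mu_k,\quad \epsilon=e^{\phi/2}\epsilon_0 .\tag{2.8}$$

Since $\hat h\epsilon_0=\frac12\sum\mu_k\,\epsilon_0$, both (2.7) and the field equation hold.

The field $H$ in (2.8) is complex. We will use supersymmetry only to first order in the wave. At that order it is an identity linear in the wave and in ${\cal E}$, so it continues to complex values.

## 3. Supersymmetry and the corrections to the action

### 3.1. Flat space

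Consider two flat space actions with the same tension. The first vertex at which they differ must be invariant by itself under the linearised symmetries. It is a sum of products $O\tilde O$. Here $O$ is a polynomial of weight $j$ in $x''$, $\theta'$ and their $u$ derivatives, and $\tilde O$ is a similar right moving polynomial of weight $-j$. Such a vertex shifts the levels at order $L^{1-2j}$.

Each factor must contain at least two fields, or the vertex vanishes on shell. Moreover $\int du\,O$ must commute with the eight left moving supercharges, and likewise on the right.

If $O$ has two fields, $\int du\,O$ is a one particle operator. The supercharges act irreducibly on the 16 states of a given momentum, so this operator is a power of the momentum times the identity. Its bosonic part is $(\partial_u^{j/2}x)^2$, so $j$ is even and at least 4.

If $O$ has more fields and $j\le5$, it is of the form $\theta'^3$ or $x''\theta'^2$. Its variation contains $(x''\cdot\gamma\,\epsilon)\cdot\partial O/\partial\theta'$. This has no extra derivative, so it cannot be a total derivative and must vanish. But $x''\cdot\gamma$ is generically invertible, so $O=0$.

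Thus there is only one free coefficient through order $L^{-9}$:

$$\Delta{\cal L}=8\lambda T^2\,(\partial_u^2x)^2(\partial_v^2x)^2+\dots\tag{3.1}$$

This term has $d=4$. By the same irreducibility, the elastic scattering of a left and a right mover is a multiple $e^{i\Phi}$ of the identity. The free string has $\Phi=s/4T$, which is equivalent to the spectrum (1.1) [4]. With (3.1) we get

$$\Phi(s)=\frac{s}{4T}+\lambda s^3+\dots\tag{3.2}$$

On the circle a pair of quanta has $s=16\pi^2n\tilde n/L^2$, and meets $2/L$ times per unit time. The first order shift is therefore

$$\delta m=-\frac{2\lambda}{L}\sum_{\rm pairs}s^3=-128\,(2\pi)^6\,\frac{\lambda}{L^7}\,I_3\tilde I_3 .\tag{3.3}$$

The zero point contributions cancel between bosons and fermions.

We must also include the exchange of bulk fields. This has $d=6$, so a term with $\ell$ oscillators is of order $L^{-5-\ell}$. The terms in the mass matrix that lack either left or right oscillators cancel, since they would shift BPS states. The others have $\ell\ge4$. Through order $L^{-9}$ we therefore need only a single exchange between Green-Schwarz vertices. The mass matrix is

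$$m_0+\lambda\,{\cal H}_1(T,L)+\kappa^2\,{\cal H}_2(L)+o(L^{-9}),\tag{3.4}$$

where the operators ${\cal H}_1$ and ${\cal H}_2$ are the same for all the strings. It remains to find $\lambda$.

### 3.2. Couplings with $d\le2$

Terms $\Delta S_1$ and $\Delta S_2$ could enter the supersymmetry identity at $d=4$, through loops or through products with other corrections. We show that they vanish through first order in the bulk fields. Section 3.1 covers the terms with no bulk field, since $d\le2$ then allows only $\theta'^2(\partial_v\tilde\theta)^2$.

Now take a vertex with one bulk leg and the fewest Goldstone legs. Every component of a covariant bulk field has $|w|\le d$, so the Goldstone factor has $d+|w|\le2$. One possibility is $\theta'^2(\partial_v\tilde\theta)^2$ times an undifferentiated scalar. Its coefficient is the derivative of a flat space coefficient that vanishes in every vacuum.

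All other possibilities have at most one left and one right moving leg. A bulk quantum couples through the factor $e^{ik_\perp\cdot x}$, so a vertex that lacks one or both of these legs is a soft limit of the amplitude

$$\hbox{left}+\hbox{right}\to\hbox{bulk}\tag{3.5}$$

(compare [10]). It is enough to show that this amplitude is uncorrected.

For $s=k_\perp^2\neq0$, each side of (3.5) is the irreducible 256 dimensional representation of the sixteen unbroken supercharges. By Schur's lemma the amplitude is unique up to a function of $s$. We may read off this function from two bosons and a graviton.

In a Ricci flat space the only bosonic scalars with $d=1$ or 2 are the square of the extrinsic curvature and the tangential component of the Riemann tensor. By the Gauss equation they differ by the Euler density, so we need only consider the second. In the wave (2.4) with $h=\phi'=0$ it is proportional to $A_{ij}\partial_vx^i\partial_vx^j$, with $A$ traceless. A right mover crossing the wave would then acquire a phase that depends on its polarisation. But the wave preserves the eight supercharges that act irreducibly on a right mover. Hence the coefficient vanishes.

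It follows that, through first order in the wave, $\Delta S_4$ is by itself a supersymmetric first order deformation of the classical Green-Schwarz action. The rest of the argument is classical.

### 3.3. Left moving waves

In the background (2.4), $h$ and $\phi'$ have $w=d=1$, and $A$ has $w=d=2$. Consider a monomial with $\ell$ factors of $x$ or $\theta$, and with $\nu$ derivatives $\partial_v$. By (2.2) it obeys

$$w-d=\ell-2\nu .\tag{3.6}$$

Every term in the Lagrangian has $w=0$, so any term that contains $x$ or $\theta$ also contains $\partial_v$. Arbitrary functions $x(u),\theta(u)$, with $\tilde\theta=0$, therefore solve the corrected equations of motion.

The wave has the isometries

$$x\to x+y(u),\qquad v\to v+y'\cdot x+\tfrac12y\cdot y',\qquad y''=Ay .\tag{3.7}$$

In the gauge $\Gamma^u\theta=0$, the solutions of (2.5) with $\Gamma^u{\cal E}=0$ shift $\theta$ by a spinor annihilated by $D$. They also shift $v$, and leave $x$ and $u$ fixed. Together these symmetries can set $x=x'=\theta=0$ at any chosen $u$. A local expression invariant under them depends on $x(u),\theta(u)$ only through

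$$K=x''-Ax,\qquad \Psi=D\theta\tag{3.8}$$

and their derivatives.

Next consider the supersymmetry (2.6). Let $t$ be the null tangent along $u$, with transverse components $x'$. Kappa symmetry adds to $\theta$ any spinor in the image of $t\cdot\Gamma$. Restoring the gauge therefore gives

$$\delta\theta=\tfrac12\Gamma^u(t\cdot\Gamma)\,{\cal E}=\tfrac12\Gamma^u\,(x'-hx)\cdot\Gamma\,\epsilon .$$

The change in $x^i$ is a constant multiple of $\bar\epsilon\Gamma^i\theta$, and $u$ does not change. After constant rescalings,

$$\delta x^i=\epsilon\gamma^i\theta,\qquad \delta\theta=(x'-hx)\cdot\gamma\,\epsilon .\tag{3.9}$$

We treat $\epsilon$ as commuting and $\delta$ as odd. By (3.6), any nonlinear or higher dimension correction to (3.9) contains $\partial_v$. So (3.9) is exact on left moving waves.

Define $\rho^i=\epsilon\gamma^i\Psi$, so that $\rho=D\,\delta x$. In the background (2.8) both $\delta x$ and $\rho$ range over the span of the $e_k$. On this span $A=h^2-h'$, and so $\partial_u^2-A=(\partial_u-h)(\partial_u+h)$. This gives $\delta K$, and the last condition in (2.7) gives $\delta\Psi$:

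$$\delta K=D\rho-2h\rho,\qquad \delta\Psi=K\cdot\gamma\,\epsilon .\tag{3.10}$$

### 3.4. A right moving probe

Perturb a left moving wave by $x\to x+\zeta(u)e^{-i\omega v}$ and $\theta\to\theta+\eta(u)e^{-i\omega v}$, with $\omega\ne0$. The Green-Schwarz action in an NSNS background is even in $\tilde\theta$. Any induced $\tilde\theta$ is thus of first order in $\Delta S_4$, and acts back on $\zeta$ only at second order. We may ignore it.

Without $\Delta S_4$ and without the left moving wave, the linearised equations set $\eta=0$ and give $\zeta'$ as a multiple of $h\zeta$. Treat all other terms as perturbations. By iteration we can eliminate $\eta$ and the higher derivatives of $\zeta$, and no integration over $u$ is needed. The result is

$$\zeta'=(W_0+\Delta W)\,\zeta .\tag{3.11}$$

The $8\times8$ matrices $W_0$ and $\Delta W$ are local in $x$, $\theta$ and the background, and $\Delta W$ is linear in $\Delta S_4$.

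The isometries (3.7) and the shifts of $\theta$ act on $\zeta$ only through a $u$ dependent translation of $v$. This adds to $W_0$ a multiple of the identity, and leaves $\Delta W$ unchanged at each $u$. Hence $\Delta W$ depends on the left moving wave only through $K$ and $\Psi$.

Consider the part of $\Delta W$ quadratic in the left moving fields. It has $w=1$ and $d=5$, so by (3.6) it is $\omega^3$ times an expression of weight 4. Now $K$ has weight 2 and $\Psi$ has weight $3/2$, and the trace is an $SO(8)$ scalar. Its most general form is

$$\tfrac18{\rm tr}\,\Delta W=i\omega^3\big[a\,K\cdot K+b\,\Psi\cdot D\Psi+c\,\Psi\cdot\hat h\Psi\big],\tag{3.12}$$

where $a,b,c$ are functions of $\phi$ and $C_0$. In flat space (3.1) gives $\partial_u\zeta=8\lambda T(x'')^2\partial_v^3\zeta$, so

$$a=8\lambda T .\tag{3.13}$$

Now let $x$ and $\theta$ have compact support, and define the transmission matrix by $\zeta(+\infty)=U\zeta(-\infty)$. The supersymmetry (2.6) maps solutions to solutions and commutes with $\partial_v$. It does not change $\zeta$ at large $|u|$, where the solution is purely right moving. Hence $U$ is invariant under (3.9). Since $\log\det U=\int du\,{\rm tr}(W_0+\Delta W)$, the integral of (3.12) must be invariant under (3.10).

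### 3.5. The dependence on the dilaton

Using (3.10) and the first two conditions in (2.7), we find

$$\begin{aligned}
\delta(K\cdot K)&=2K\cdot D\rho-4K\cdot h\rho,\\
\delta(\Psi\cdot D\Psi)&=K\cdot D\rho-DK\cdot\rho,\\
\delta(\Psi\cdot\hat h\Psi)&=-2\Psi\cdot\hat h\,(K\cdot\gamma)\,\epsilon=2K\cdot h\rho+\phi'\,K\cdot\rho .
\end{aligned}\tag{3.14}$$

After one integration by parts, invariance requires

$$\int du\,\Big[2(a+b)\,K\cdot D\rho+(2c-4a)\,K\cdot h\rho+(\partial_\phi b+c)\,\phi'\,K\cdot\rho\Big]=0\tag{3.15}$$

for all $x$ and $\theta$. At zeroth order in the wave this gives $b=-a$ in every vacuum. At first order, taking $\rho$ along $e_k$, it gives

$$(2c-4a)\,\mu_k-(c-\partial_\phi a)\sum_l\mu_l=0,\qquad k=1,\dots,4 .\tag{3.16}$$

The four $\mu_k$ are independent. Therefore $c=2a$ and

$$\partial_\phi a=2a .\tag{3.17}$$

With (2.1) and (3.13) this becomes

$$\lambda=\lambda_0(C_0)\,\kappa^2T ,\tag{3.18}$$

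where $\lambda_0$ is a pure number independent of the dilaton. We have made no expansion in $e^\phi$. We may therefore compute $\lambda_0$ for each string in the limit where it is weakly coupled.

## 4. Scattering, masses and excitation thresholds

### 4.1. The D-string

The disc amplitude for four massless open strings is the Born-Infeld amplitude times a form factor [14]. Up to normalisation, the form factor is the sum of

$$F(y,z)=\frac{\Gamma(-y)\Gamma(-z)}{\Gamma(1-y-z)}$$

over the three pairs of Mandelstam variables, in units of $1/\alpha'$. In two dimensions we need the forward limit. With $y=\alpha's$,

$$\lim_{z\to0}\big[F(y,z)+F(-y-z,z)\big]=\frac{\pi\cos\pi y}{y\sin\pi y},\qquad F(y,-y)=-\frac{\pi}{y\sin\pi y}.\tag{4.1}$$

Adding these and normalising by (3.2), we get

$$\Phi=\frac{s}{4T_D}\,\frac{\tan(\pi\alpha's/2)}{\pi\alpha's/2}.\tag{4.2}$$

Thus $\lambda=\pi^2\alpha'^2/48T_D$ as $g\to0$. Since $\kappa^2T_D^2=16\pi^5\alpha'^2$, this is

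$$\lambda=\frac{\kappa^2T}{768\pi^3},\tag{4.3}$$

which is the coefficient found in [8]. By (3.18) it holds for the D-string at all $g$.

### 4.2. Widths

The leading decay is the process (3.5), which we compute as in [15]. By Schur's lemma the rate is the same for all polarisations and all directions of $k_\perp$. Take the two quanta polarised along $x^1$ and $x^2$, with $k_\perp$ orthogonal to both. They couple only to $G_{12}$ and $B_{12}$. For canonically normalised fields each amplitude has modulus $\kappa s/\sqrt2$. The probability of annihilation in one collision is

$$P=\frac{\kappa^2s^2}{2s}\int\frac{d^8k_\perp}{(2\pi)^8}\,2\pi\,\delta(k_\perp^2-s)=\frac{\kappa^2s^4}{1536\pi^3}.\tag{4.4}$$

Summing $2P/L$ over pairs gives the width in (1.2).

### 4.3. The elementary string

For the first massive level of the unwound Type II string the torus mass shift is [16]

$$\delta m^2=-{\cal N}g^2\int_{\cal F}\frac{d^2\tau}{\tau_2^5}\int_{\rm torus}d^2z\,|\chi|^4,\qquad
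\chi=e^{-\pi({\rm Im}\,z)^2/\tau_2}\,\frac{\vartheta_1(z|\tau)}{\partial_z\vartheta_1(0|\tau)},\tag{4.5}$$

where ${\cal F}$ is the fundamental domain and ${\cal N}$ is a real constant.

The wound state with $I_1=\tilde I_1=1$ has the same oscillator content, so only the correlator of the exponentials changes. Put $r=TL^2/2\pi$, so that $\alpha'm_0^2=r+4$. The time direction gives $|\chi|^{r+4}$. The circle gives $|\chi|^{-r}$ times the sum of $e^{-\pi r|z+n_1+n_2\tau|^2/\tau_2}$ over integers $n_1,n_2$. This sum unfolds the $z$ integral to the plane:

$$\delta m^2=-{\cal N}g^2J,\qquad J=\int_{\cal F}\frac{d^2\tau}{\tau_2^5}\int_{\bf C}d^2z\,|\chi|^4\,e^{-\pi r|z|^2/\tau_2}.\tag{4.6}$$

We need $J$ at large $r$. For $\tau_2\ll r$ the integral is dominated by small $z$, where the angular average of $|\chi|^4$ is $|z|^4(1-2\pi|z|^2/\tau_2+O(|z|^4))$. The $\tau$ integrand becomes

$$\frac{2}{\pi^2r^3\tau_2^2}\Big(1-\frac6r+\dots\Big),\tag{4.7}$$

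and $\int_{\cal F}d^2\tau/\tau_2^2=\pi/3$.

The region $\tau_2\sim r$ also contributes at relative order $1/r$. There the ratio of theta functions is $\sin(\pi z)/\pi$, and the $z$ integral is a sum of Gaussians. To leading order it multiplies (4.7) by $(\cosh4t-1)/8t^2$, where $t=\pi\tau_2/r$. This adds to $J$ the amount

$$\frac{2}{\pi^2r^3}\,\frac{\pi}{8r}\int_0^\infty\frac{dt}{t^4}\,\big(\cosh4t-1-8t^2\big).\tag{4.8}$$

The growing exponential reflects the decay of the state, and is defined by $m^2\to m^2+i0$. The finite part of $\int dt\,t^{-4}e^{-\sigma t}$ is $\frac16\sigma^3(\log\sigma+{\rm const})$. Averaging over $\sigma=4$ and $\sigma=-4-i0$ shows that the integral in (4.8) equals $16\pi i/3$. Hence

$$J=\frac{2}{3\pi r^3}\Big[1-\frac{6-2\pi i}{r}+o(r^{-1})\Big].\tag{4.9}$$

We fix ${\cal N}$ by unitarity. Section 4.2 gives ${\rm Im}\,\delta m^2=-m\Gamma=-256\pi^5\kappa^2T/3L^8$, and (4.9) then yields (1.3).

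Comparing the leading real term with (3.3), we again find (4.3). The torus amplitude does not depend on a constant $C_0$, so by (3.18) this value holds for the elementary string in every vacuum. As a check, the quantisation condition $kL+\Phi(4k^2)=2\pi$ for a pair of quanta reproduces the factor $1-6/r$ in (4.9).

### 4.4. The spectrum, the threshold and the entropy

The two strings have the same $\lambda_0$. By (3.4) their mass matrices are the same function of $T$, $\kappa$ and $L$ through order $L^{-9}$. The correction to $m_0$ is linear in $\kappa^2$, so it equals the genus one shift. This establishes the statement made in the introduction, together with (1.2) and (1.3), at all couplings.

A massless probe with no momentum along the string can excite the ground state once its energy reaches $({\rm Re}\,m^2-T^2L^2)/2TL$, with $m$ given by (1.3). The threshold $4\pi/L$ of [3] thus becomes

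$$p_0^{th}=\frac{4\pi}{L}-\frac{32\pi^3}{3}\frac{\kappa^2T}{L^7}\Big(1-\frac{12\pi}{TL^2}\Big)+o(L^{-9}).\tag{4.10}$$

We also obtain the first interaction correction to the entropy. With weight $e^{-\beta I_1}$ and small $\beta$, eight bosons and eight fermions have $\langle I_1\rangle=2\pi^2/\beta^2$ and $\langle I_3\rangle=\pi^4/\beta^4$. A typical state with $I_1=\tilde I_1=N\gg1$ therefore has $I_3=\tilde I_3=N^2/4$. Inserting the mean shift into $\delta S=-(\partial S/\partial m)\,\delta m$ gives

$$S\simeq\sqrt{\frac{4\pi(m^2-T^2L^2)}{T}}\;\Big[1+\frac{\kappa^2T}{768\pi}\Big(\frac{m-TL}{L}\Big)^3+\dots\Big]\tag{4.11}$$

at low excitation energy per unit length.

### 4.5. Strings with both charges

Duality maps any coprime $(p,q)$ string to an elementary string in some vacuum, and preserves $\kappa^2T^4$. It therefore predicts (4.3) for all of them.

We can test this on a weakly coupled D-string carrying an electric field $f$, measured in units of the critical field. The tension is $T=T_D/\sqrt{1-f^2}$. The field changes $y$ to $\alpha's/(1-f^2)$, and multiplies the second expression in (4.1) by $\cos\pi fy$ [17]. Thus

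$$\Phi=\frac{s}{4T}\,\frac{2(\cos\pi fy-\cos\pi y)}{\pi(1-f^2)\,y\sin\pi y}
=\frac{s}{4T}\Big[1+Z+\frac25\,\frac{3-f^2}{1-f^2}\,Z^2+\dots\Big],\qquad Z=\frac{\kappa^2T^2s^2}{192\pi^3}.\tag{4.12}$$

The $s^3$ term agrees with (4.3) for every $f$.

The $s^5$ term varies with $f$ at fixed $T$ and $\kappa$, and it shifts the levels at order $L^{-11}$. So the dependence on $T$, $\kappa$ and $L$ alone does not extend to that order.

## 5. Discussion

The agreement between non-BPS levels found in [3] at order $1/L$ holds through order $L^{-9}$, at any coupling. Below order $L^{-7}$ it follows from symmetry alone. At order $L^{-7}$ our argument leaves one number free for each string. A disc fixes one and a torus fixes the other. Equation (3.17) carries both to a common value of $\kappa^2T^4$, where their equality is a test of duality.

Section 3 does not use the relative chirality of $\theta$ and $\tilde\theta$, and (4.5) is common to both Type II theories. So (4.3) is also exact for the Type IIA string. This explains why the membrane calculation of [7,8], which is controlled when the eleventh dimension is large, agrees with the torus.

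We have treated only singly wound strings. With higher winding the strands can meet and reconnect, as in matrix string theory [18], and these interactions are not contained in (2.3). It would be interesting to see whether the plane wave argument constrains them as well.

## References

[1] J. H. Schwarz, hep-th/9508143.

[2] J. Polchinski, hep-th/9510017; E. Witten, hep-th/9510135.

[3] S. R. Das and S. D. Mathur, hep-th/9601152.

[4] S. Dubovsky, R. Flauger and V. Gorbenko, arXiv:1203.1054 and arXiv:1205.6805.

[5] O. Aharony and Z. Komargodski, arXiv:1302.6257.

[6] J. Elias Miró, A. Guerrieri, A. Hebbar, J. Penedones and P. Vieira, arXiv:1906.08098.

[7] F. K. Seibold and A. A. Tseytlin, arXiv:2404.09658.

[8] A. A. Tseytlin, arXiv:2612.09610.

[9] C. Bachas, P. Bain and M. B. Green, hep-th/9903210.

[10] Y.-H. Lin, S.-H. Shao, Y. Wang and X. Yin, arXiv:1503.02077.

[11] S. Paban, S. Sethi and M. Stern, hep-th/9805018; M. B. Green and S. Sethi, hep-th/9808061.

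[12] C. Schmidhuber, hep-th/9601003; M. Cederwall and P. K. Townsend, hep-th/9709002.

[13] R. Güven, *Phys. Lett.* **B191** (1987) 275; E. Bergshoeff, R. Kallosh and T. Ortín, hep-th/9212030.

[14] M. B. Green, J. H. Schwarz and E. Witten, *Superstring Theory*, vol. 1, chapter 7 (Cambridge University Press, 1987).

[15] A. Hashimoto and I. R. Klebanov, hep-th/9604065; S. R. Das and S. D. Mathur, hep-th/9606185.

[16] B. Sundborg, *Nucl. Phys.* **B319** (1989) 415; R. Iengo and J. G. Russo, hep-th/0210245.

[17] N. Seiberg, L. Susskind and N. Toumbas, hep-th/0005040; I. R. Klebanov and J. Maldacena, hep-th/0006085; C. P. Herzog and I. R. Klebanov, hep-th/0009017.

[18] R. Dijkgraaf, E. Verlinde and H. Verlinde, hep-th/9703030.
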